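\documentclass[11pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm,mathtools}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\def\Z{\mathbb{Z}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\D{\mathcal{D}}
\def\coc{c\text{-}occ}
\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\pat}{pat}
\DeclareMathOperator{\LRMax}{LRMax}
\DeclareMathOperator{\RLMax}{RLMax}

\title[Local limits for $231$- and $321$-avoiding permutations]{A short proof of the local limits for uniform $231$-avoiding and $321$-avoiding permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
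Borga determined the limiting proportion of every consecutive pattern in a uniform permutation avoiding a pattern of size three, and hence the local limit of such a permutation. We give a short and elementary proof of his result. In both symmetry classes we encode a permutation by the increments of its right-to-left minimum, and we compare these increments with independent geometric variables. The only external inputs are the Catalan formula and Hoeffding's inequality for coin tosses. The argument also gives exponential concentration, and a single construction for the two limiting objects.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this note is to reduce the local limit theorem for permutations avoiding a pattern of size three to a computation with independent random variables.

\subsection{Consecutive patterns and local limits}
Local convergence for permutations was introduced by Borga \cite{Bor20}. It describes the relative order of the entries near a uniformly chosen position, and it is governed by the following statistics.

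Let $\sigma=\sigma_1\dots\sigma_n$ be a permutation of $[n]=\{1,\dots,n\}$. We write $\pat_{[i+1,i+k]}(\sigma)$ for the permutation of $[k]$ whose entries are ordered like those of the \emph{window} $\sigma_{i+1}\dots\sigma_{i+k}$. For a permutation $\pi$ of size $|\pi|=k$, we set
\[
\coc(\pi,\sigma)\coloneqq\#\big\{0\le i\le n-k:\pat_{[i+1,i+k]}(\sigma)=\pi\big\},
\qquad
\widetilde{\coc}(\pi,\sigma)\coloneqq\frac{\coc(\pi,\sigma)}{n}.
\]
The set $\Av^n(\rho)$ consists of the permutations of $[n]$ having no subsequence, consecutive or not, ordered like $\rho$, and $\Av(\rho)\coloneqq\bigcup_{n\geq1}\Av^n(\rho)$. As in \cite{Bor20}, random quantities are printed in \textbf{bold}.

\subsection{Overview of the results}
We say that $\bm X_n\to a$ \emph{exponentially fast} if for every $\varepsilon>0$ there are $C,c>0$ such that $\P(|\bm X_n-a|>\varepsilon)\le Ce^{-cn}$ for all $n$. This implies convergence in probability and, by the Borel--Cantelli lemma, almost sure convergence under any coupling.

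With convergence in probability, the next two statements are \cite[Theorems 1.8 and 1.9]{Bor20}. Up to reversal and complementation, they account for all six forbidden patterns of size three.

\begin{thm}\label{thm231}
Let $\bm\sigma^n$ be uniform in $\Av^n(231)$. For every $\pi\in\Av(231)$, exponentially fast,
\[
\widetilde{\coc}(\pi,\bm\sigma^n)\to P_{231}(\pi)\coloneqq\frac{2^{\LRMax(\pi)+\RLMax(\pi)}}{2^{2|\pi|}},
\]
where $\LRMax(\pi)$ and $\RLMax(\pi)$ count the left-to-right and the right-to-left maxima of $\pi$.
\end{thm}

\begin{thm}\label{thm321}
Let $\bm\sigma^n$ be uniform in $\Av^n(321)$. For every $\pi\in\Av(321)$, exponentially fast,
\[
\widetilde{\coc}(\pi,\bm\sigma^n)\to P_{321}(\pi)\coloneqq
\begin{cases}
(|\pi|+1)\,2^{-|\pi|}&\text{if $\pi$ is the identity,}\\
2^{-|\pi|}&\text{if $\pi^{-1}$ has exactly one descent,}\\
0&\text{otherwise.}
\end{cases}
\]
\end{thm}

We also recover the local limits. The terminology is recalled in Section \ref{sec:limit}.

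\begin{cor}\label{cor}
For $\rho\in\{231,321\}$, a uniform element of $\Av^n(\rho)$ converges in the quenched Benjamini--Schramm sense to the law of a random total order $\bm\sigma^\infty_\rho$ on $\Z$. This order is an explicit function of an i.i.d.\ sequence of geometric variables.
\end{cor}

\subsection{Earlier proofs and related work}
We know of two earlier approaches.
\begin{itemize}
\item In \cite{Bor20} the two classes are handled by different methods. For $231$, two moments are computed by recursions on binary Galton--Watson trees, and are transferred to fixed size by singularity analysis. For $321$, the proof combines the local limit of conditioned Galton--Watson trees with the Brownian excursion approximation of Hoffman, Rizzolo and Slivken \cite{HRS17}. The latter shows that a typical window has a ``separating line'', a notion that we also use.
\item The closest work is Borga's later article \cite{Bor21}. It uses generating trees to prove a central limit theorem for consecutive patterns in ten families, including the reversals of our two classes. There, permutations are encoded by conditioned random walks, and patterns are read from consecutive increments as long as the walk is high enough. The result is then deduced from a central limit theorem for these increments under the conditioning.
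\end{itemize}
We keep the random walk point of view of \cite{Bor21}, but we need no limit theorem for a conditioned walk or tree. The conditioning has polynomially small probability, so any exponential bound for independent variables survives it. This is a standard device; Budzinski, Dubach, F\'eray, Kammoun and Ma\"ida \cite{BDFKM26} recently used it for large deviations of the same two classes at the permuton scale. Here it is applied to two bounds. The first is Hoeffding's inequality. The second replaces the Brownian excursion: whenever the unconditioned walk is low, it has a fixed chance of being negative at the next step. We do not obtain the Gaussian fluctuations of \cite{Bor21}.

\begin{rem}
The encoding is classical: up to symmetry, it is the one underlying the bijections of Simion and Schmidt \cite{SS85} and of Krattenthaler \cite{Kra01}. Pan, Qiu and Remmel \cite[Section 6]{PQR19} observed that the consecutive patterns of a $132$-avoiding permutation are determined by subpaths of its Dyck path. Proposition \ref{prop231} is a coordinatewise form of this fact, from which $P_{231}(\pi)$ comes out as a product. We prove all the properties of the encoding that we use.
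\end{rem}

\subsection{Outline of the paper}
Section \ref{sec:tools} contains the tools common to both classes. Theorems \ref{thm231} and \ref{thm321} are proved in Sections \ref{sec:231} and \ref{sec:321}, and Corollary \ref{cor} in Section \ref{sec:limit}.

\section{Codes and random codes, a toolbox}\label{sec:tools}

\subsection{One encoding for the two classes}
The \emph{heights} of a sequence $x$ of non-negative integers are the numbers $h_i(x)\coloneqq i-(x_1+\dots+x_i)$, with $h_0(x)=0$. We set
\[
\D_n\coloneqq\big\{x\in\Z_{\ge0}^n:h_i(x)\ge0\text{ for all }i\in[n],\ h_n(x)=0\big\}.
\]
The map $x\mapsto UD^{x_1}\cdots UD^{x_n}$ identifies $\D_n$ with the Dyck paths of length $2n$, so $|\D_n|=\frac1{n+1}\binom{2n}{n}$.

\begin{defn}
For a permutation $\sigma$ of $[n]$, let $m_i\coloneqq\min\{\sigma_i,\dots,\sigma_n\}$ and $m_{n+1}\coloneqq n+1$. The \emph{code} of $\sigma$ is the sequence $g=(g_1,\dots,g_n)$ given by $g_i\coloneqq m_{i+1}-m_i$.
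\end{defn}

Thus $g_i>0$ exactly when $\sigma_i$ is a right-to-left minimum. We have $g_1+\dots+g_i=m_{i+1}-1$, and all the values below $m_{i+1}$ lie in the first $i$ positions. Therefore
\begin{equation}\label{eq:height}
h_i(g)=|W_i|,\qquad\text{where}\qquad W_i\coloneqq\{\sigma_t:t\le i,\ \sigma_t>m_{i+1}\}.
\end{equation}
In particular $g\in\D_n$.

\begin{lem}\label{lem:bij}
For $\rho\in\{231,321\}$, the code is a bijection from $\Av^n(\rho)$ to $\D_n$.
\end{lem}

\begin{proof}
The index $i$ is the middle position of an occurrence of $231$ if and only if $m_{i+1}<\sigma_t<\sigma_i$ for some $t<i$. For $321$ the condition is $m_{i+1}<\sigma_i<\sigma_t$. Hence $\sigma$ avoids $231$ (resp.\ $321$) if and only if $\sigma_i=\min W_i$ (resp.\ $\sigma_i=\max W_i$) whenever $g_i=0$.

Now fix $x\in\D_n$. A permutation has code $x$ if and only if $m_i=1+x_1+\dots+x_{i-1}$ for all $i$. We build such a permutation from right to left. If $x_i>0$, we must set $\sigma_i=m_i$, and this value is still unused. If $x_i=0$, we must pick an unused value larger than $m_{i+1}$. These values form the set $W_i$, and their number is
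\[
(n+1-m_{i+1})-(n-i)=h_i(x)=h_{i-1}(x)+1\ge1.
\]
By the first paragraph, exactly one sequence of choices avoids $\rho$.
\end{proof}

\begin{exmp}
The sequence $(0,0,1,0,2,1,3)$ is the code of $7613245\in\Av(231)$ and of $3617245\in\Av(321)$.
\end{exmp}

\subsection{From uniform codes to independent variables}
By Lemma \ref{lem:bij}, in both models the code $\bm g^n$ of $\bm\sigma^n$ is uniform in $\D_n$. Let $(\bm\xi_i)_{i\in\Z}$ be independent random variables with
\[
\P(\bm\xi_i=a)=2^{-a-1},\qquad\text{so that}\qquad\P(\bm\xi_i\ge a)=2^{-a},\qquad\text{for all }a\in\Z_{\ge0},
\]
and write $\bm\xi^n\coloneqq(\bm\xi_1,\dots,\bm\xi_n)$. This vector takes each value in $\D_n$ with probability $4^{-n}$. Since $\binom{2n}{n}\ge4^n/(2n+1)$, we have $|\D_n|\ge4^n/(6n^2)$. It follows that
\begin{equation}\label{eq:transfer}
\P(\bm g^n\in E)=\frac{4^n}{|\D_n|}\,\P(\bm\xi^n\in E)\le 6n^2\,\P(\bm\xi^n\in E),\qquad\text{for all }E\subseteq\D_n.
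\end{equation}

For $B\subseteq\Z_{\ge0}^k$ and $x\in\Z_{\ge0}^n$, let $N_B(x)$ be the number of indices $0\le i\le n-k$ such that the \emph{block} $(x_{i+1},\dots,x_{i+k})$ belongs to $B$.

\begin{lem}\label{lem:blocks}
For every $B\subseteq\Z_{\ge0}^k$, we have $N_B(\bm g^n)/n\to\P(\bm\xi^k\in B)$ exponentially fast.
\end{lem}

\begin{proof}
Hoeffding's inequality \cite{Hoe63} states that a binomial variable with $M$ trials differs from its mean by more than $t>0$ with probability at most $2e^{-2t^2/M}$. Let $n\geq k$, and group the blocks of $\bm\xi^n$ according to the residue of $i$ modulo $k$. Blocks in the same group are disjoint, so $N_B(\bm\xi^n)$ is a sum of $k$ binomial variables, each with at most $n/k$ trials. A union bound with $t=\varepsilon n/k$ gives
\[
\P\Big(\big|N_B(\bm\xi^n)-(n-k+1)\,\P(\bm\xi^k\in B)\big|>\varepsilon n\Big)\le2k\,e^{-2\varepsilon^2n/k}.
\]
By \eqref{eq:transfer}, the same bound multiplied by $6n^2$ holds for $\bm g^n$.
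\end{proof}

\section{Consecutive patterns in uniform 231-avoiding permutations}\label{sec:231}

In this section we show that each consecutive pattern corresponds to a product set of blocks. Given $\pi\in\Av^k(231)$ with code $d$, let $B^{231}_\pi$ be the set of $x\in\Z_{\ge0}^k$ such that, for all $1\le j<k$,
\[
x_j\ge d_j\quad\text{if $\pi_{j+1}$ is a left-to-right maximum of $\pi$,}\qquad x_j=d_j\quad\text{otherwise.}
\]
For instance, $B^{231}_{213}=\{x_1=0,\ x_2\ge2\}$ and $B^{231}_{312}=\{x_1=0,\ x_2=1\}$.

\begin{prop}\label{prop231}
The sets $B^{231}_\pi$, for $\pi\in\Av^k(231)$, are disjoint. If $\sigma\in\Av^n(231)$ has code $g$ and $0\le i\le n-k$, then
\[
\pat_{[i+1,i+k]}(\sigma)=\pi\qquad\text{if and only if}\qquad(g_{i+1},\dots,g_{i+k})\in B^{231}_\pi.
\]
\end{prop}

\begin{proof}
We start with two facts valid in any $231$-avoiding permutation. First, for $t\le j<n$,
\begin{equation}\label{eq:below}
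\sigma_t<\sigma_{j+1}\qquad\text{if and only if}\qquad\sigma_t<m_{j+1},
\end{equation}
because an increasing pair $\sigma_t\sigma_{j+1}$ cannot be followed by an entry below $\sigma_t$. Second,
\begin{equation}\label{eq:count}
g_j=\#\{t\le j:\sigma_j\le\sigma_t<\sigma_{j+1}\}.
\end{equation}
Indeed, both sides vanish if $\sigma_j>\sigma_{j+1}$. Otherwise \eqref{eq:below} shows that $\sigma_j=m_j$, and that the right-hand side counts the values $m_j,\dots,m_{j+1}-1$.

Suppose that the window has pattern $\pi$, and let $1\le j<k$. By \eqref{eq:count}, applied to $\sigma$ and to $\pi$,
\[
g_{i+j}-d_j=\#\{t\le i:\sigma_{i+j}<\sigma_t<\sigma_{i+j+1}\}\ge0.
\]
If $\pi_{j+1}$ is not a left-to-right maximum, then $\sigma_s>\sigma_{i+j+1}$ for some $i<s\le i+j$. An index $t$ in the last set would give $\sigma_{i+j}<\sigma_t<\sigma_s$, so that $t<s<i+j$ would be an occurrence of $231$. Hence $g_{i+j}=d_j$ in this case. This proves the ``only if'' part.

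Next let $x\in B^{231}_\pi$. We always have $h_j(d)\ge0$. If $\pi_{j+1}$ is a left-to-right maximum, then $h_j(d)=0$, by \eqref{eq:below} and \eqref{eq:height} applied to $\pi$. So in both cases of the definition of $B^{231}_\pi$,
\[
d_j=\min\{x_j,\ j-d_1-\dots-d_{j-1}\},\qquad\text{for all }1\le j<k.
\]
As $d_1+\dots+d_k=k$, the block $x$ determines $d$, and hence $\pi$ by Lemma \ref{lem:bij}. This proves disjointness. The ``if'' part follows, since every window has some pattern in $\Av^k(231)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm231}]
Let $k=|\pi|$ and let $d$ be the code of $\pi$. By Proposition \ref{prop231} and Lemma \ref{lem:blocks}, $\widetilde{\coc}(\pi,\bm\sigma^n)\to\P(\bm\xi^k\in B^{231}_\pi)$ exponentially fast. Exactly $k-\LRMax(\pi)$ of the conditions defining $B^{231}_\pi$ are equalities, so
\[
\P(\bm\xi^k\in B^{231}_\pi)=2^{-(d_1+\dots+d_{k-1})}\cdot2^{-(k-\LRMax(\pi))}.
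\]
Since $\pi$ avoids $231$, its right-to-left maxima are precisely its entries that are at least $\pi_k$. Thus $d_1+\dots+d_{k-1}=\pi_k-1=k-\RLMax(\pi)$, and the probability equals $P_{231}(\pi)$.
\end{proof}

\section{Consecutive patterns in uniform 321-avoiding permutations}\label{sec:321}

In this class a block determines the pattern of its window provided that the height is large. We first prove this, and then check that small heights are rare.

For $A\subseteq[k]$, let $\tau_A$ be the permutation of $[k]$ having the values $1,\dots,|A|$ in increasing order at the positions of $A$, and the other values in increasing order at the other positions.

\begin{prop}\label{prop321}
Let $\sigma\in\Av^n(321)$ have code $g$, and let $0\le i\le n-k$. If $h_{i+k}(g)>k$, then
\[
\pat_{[i+1,i+k]}(\sigma)=\tau_A,\qquad\text{where}\qquad A=\{j\in[k]:g_{i+j}>0\}.
\]
\end{prop}

\begin{proof}
The separating line is at level $m\coloneqq m_{i+k+1}$. The entries $\sigma_{i+j}$ with $j\in A$ are right-to-left minima of $\sigma$, so they increase and lie below $m$. Every other entry of the window has a smaller entry to its right, hence no larger entry to its left. So these other entries are left-to-right maxima of $\sigma$, and they also increase. By \eqref{eq:height}, more than $k$ of the entries $\sigma_1,\dots,\sigma_{i+k}$ exceed $m$. One of them precedes the window, and therefore these left-to-right maxima all lie above $m$.
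\end{proof}

For $x\in\Z_{\geq0}^n$, we set $L_k(x)\coloneqq\#\{j\in[n]:h_j(x)\le k\}$.

\begin{lem}\label{lem:low}
For every $k\geq1$, we have $L_k(\bm g^n)/n\to0$ exponentially fast.
\end{lem}

\begin{proof}
Reveal $\bm\xi_1,\bm\xi_2,\dots$ one at a time. Whenever the height at a time $j\geq1$ is at most $k$, call the next step a \emph{test}, and say that the test is passed if $\bm\xi_{j+1}\le k+1$. Given the past, a test is passed with probability $q\coloneqq1-2^{-k-2}$. A failed test makes the height negative. If $\bm\xi^n\in\D_n$ and $L_k(\bm\xi^n)>r$ for an integer $r\geq0$, then the first $r$ tests take place within the first $n$ steps and are all passed. By successive conditioning, this has probability at most $q^r$. So \eqref{eq:transfer} gives
\[
\P\big(L_k(\bm g^n)>\varepsilon n\big)\le6n^2q^{\lfloor\varepsilon n\rfloor}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm321}]
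Let $k=|\pi|$ and $B^{321}_\pi\coloneqq\big\{x\in\Z_{\ge0}^k:\tau_{\{j\,:\,x_j>0\}}=\pi\big\}$. By Proposition \ref{prop321},
\[
\big|\coc(\pi,\bm\sigma^n)-N_{B^{321}_\pi}(\bm g^n)\big|\le L_k(\bm g^n).
\]
The set $\{j\in[k]:\bm\xi_j>0\}$ is a uniform subset of $[k]$. Hence, by Lemmas \ref{lem:blocks} and \ref{lem:low}, exponentially fast,
\[
\widetilde{\coc}(\pi,\bm\sigma^n)\to\P(\bm\xi^k\in B^{321}_\pi)=2^{-k}\,\#\{A\subseteq[k]:\tau_A=\pi\}.
\]
The word $\tau_A^{-1}$ lists $A$ in increasing order, and then its complement in increasing order. So we are counting the ways of cutting $\pi^{-1}$ into an increasing prefix and an increasing suffix, either of which may be empty. There are $k+1$ ways if $\pi^{-1}$ has no descent, one if it has exactly one descent, and none otherwise. The limit is therefore $P_{321}(\pi)$.
\end{proof}

\section{The construction of the limiting objects}\label{sec:limit}

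We finally pass from proportions to local limits, beginning with the definitions of \cite{Bor20}. A \emph{rooted permutation} is a total order on a finite or infinite interval of $\Z$ containing $0$. A permutation $\sigma$ of $[n]$ and an index $i\in[n]$ give the rooted permutation $(\sigma,i)$ on $[1-i,n-i]$, in which $s\preccurlyeq t$ when $\sigma_{i+s}\le\sigma_{i+t}$. Let $r_\ell$ denote restriction to $[-\ell,\ell]$. Two rooted permutations are at distance $2^{-R}$, where $R$ is the supremum of the integers $\ell\ge1$ for which their images under $r_\ell$ agree (with $\sup\emptyset=0$).

Let $\mu_\sigma$ be the law of $(\sigma,\bm i)$ for a uniform index $\bm i$. \emph{Quenched Benjamini--Schramm convergence} of $\bm\sigma^n$ is convergence in distribution of the random measure $\mu_{\bm\sigma^n}$ for the weak topology.

\begin{proof}[Proof of Corollary \ref{cor}]
Every $x\in\Z_{\ge0}^k$ is a block of some code, with all heights along the block larger than $k$: put enough zeros before $x$, and append one entry that brings the height back to $0$. Apply Proposition \ref{prop231} or \ref{prop321} to the $\rho$-avoiding permutation with this code. We find that $x$ belongs to $B^\rho_\pi$ for exactly one $\pi\in\Av^k(\rho)$, which we call $\Phi_\rho(x)$. We also find that $\Phi_\rho$ sends each sub-block of $x$ to the pattern of the corresponding window of $\Phi_\rho(x)$.

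Consequently there is a unique total order $\bm\sigma^\infty_\rho$ on $\Z$ whose pattern on each interval $[a,b]$ is $\Phi_\rho(\bm\xi_a,\dots,\bm\xi_b)$. By the computations of Sections \ref{sec:231} and \ref{sec:321}, this pattern has law $P_\rho$ on $\Av^{b-a+1}(\rho)$.

Couple the permutations $\bm\sigma^n$ in any way. Almost surely, the convergence in Theorem \ref{thm231} or \ref{thm321} holds for all $\pi$ at once. On this event, for every bounded Lipschitz function $F$ and every $\ell\geq1$,
\[
\int F\circ r_\ell\;d\mu_{\bm\sigma^n}
=\sum_{\pi\in\Av^{2\ell+1}(\rho)}F(\pi,\ell+1)\,\widetilde{\coc}(\pi,\bm\sigma^n)+O\Big(\frac{\ell\,\|F\|_\infty}{n}\Big)
\xrightarrow[n\to\infty]{}\E\big[F(r_\ell(\bm\sigma^\infty_\rho))\big].
\]
The map $r_\ell$ moves each point by at most $2^{-\ell}$, so $F\circ r_\ell\to F$ uniformly as $\ell\to\infty$. Hence, almost surely, $\mu_{\bm\sigma^n}$ converges weakly to the law of $\bm\sigma^\infty_\rho$.
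\end{proof}

\end{document}
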